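# A shorter proof of the uniformization of small 3-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that a compact connected orientable small 3-orbifold with non-empty ramification locus is geometric. As in Thurston's programme, we deform hyperbolic cone structures. The simplification comes from using smallness at the outset: the traces of the meridians define a finite map on the character variety. This gives a manifold cover of the orbifold and bounds the length of the singular locus.

## 1. Introduction

An orientable 3-orbifold is locally the quotient of $\mathbb R^3$ by a finite group of rotations. It is determined by its underlying manifold and its ramification locus, a trivalent graph with labelled edges.

Thurston announced the geometrization of irreducible atoroidal orbifolds with non-empty ramification locus in 1982. Boileau, Leeb and Porti [BLP] proved it by reducing it to the theorem below; see also [BP] and [CHK]. Kleiner and Lott [KL] later gave another proof, by extending Perelman's Ricci flow with surgery to orbifolds.

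**Main Theorem.** *A compact connected orientable small 3-orbifold $\mathcal O$ with non-empty ramification locus is geometric.*

Here *small* means that $\mathcal O$ is irreducible, that its boundary consists of turnovers (spheres with three cone points), and that every closed orientable incompressible 2-suborbifold is parallel to the boundary. *Geometric* means that $\mathcal O$ is the quotient of a ball by a finite orthogonal group, or that its interior carries one of Thurston's eight geometries.

The proof rests on one observation. Let $\tau$ send an $SL_2(\mathbb C)$-character of the complement of the ramification locus to its values on the meridians. Smallness makes $\tau$ a finite map, and this has three consequences.

- The map $\tau$ is onto, so $\mathcal O$ is finitely covered by a manifold. In [BLP] this is a corollary of the theorem. Knowing it in advance, we need no deformations of spherical cone structures and no separate cyclic, dihedral and platonic cases ([BLP, §§8–9]).
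- The singular edges stay bounded in length. Hence we need neither the classification of noncompact Euclidean cone manifolds nor the structure theory of the singular thin part ([BLP, §§4–5]).
- Collapse at the orbifold angles forces the manifold cover to be aspherical. A homological argument then replaces the fibration theorem ([BLP, §10]).

We use no lemma of [BLP], no geometrization theorem for orbifolds other than Seifert fibred ones, and none of Perelman's work. Like [BLP], we use Thurston's hyperbolization and Dehn filling theorems and Hamilton's theorems of the 1980s. The other substantial inputs are general results on manifolds and metric spaces, stated where they are needed: Culler–Shalen theory, the Seifert fibre space theorem, two theorems of Meeks and Scott, Simon's existence theorem for Ricci flow, Pogorelov's embedding theorem, and a width theorem with a short proof by Papasoglu.

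Several ideas are borrowed. The deformation scheme is Thurston's. Propositions 2.1 and 3.3, the vertex case of Theorem 4.6 and the use of Dehn filling in Section 5 follow [BLP], and are reproved here. Prescribing the trace of a meridian is the idea of Culler and Shalen's proof of the Smith conjecture [CS]; compare also [AV]. Barreto [Ba] observed that the length of a small singular link is bounded. The smoothing in Section 6.2 is an equivariant variant of that of Lebedeva, Matveev, Petrunin and Shevchishin [LMPS]. Coverings by virtually abelian sets come from Gromov [Gr] and [BP].

Section 2 shows that $\tau$ is finite, and Section 3 contains the geometry of cone manifolds that we need. Section 4 proves the main theorem from four statements about degenerating sequences. These are proved in Sections 5–7.

## 2. Small 3-orbifolds

### 2.1 Basic definitions

We may assume that $\mathcal O$ is not discal, so that no boundary turnover is spherical. Cone off each boundary component. This gives a closed manifold $Q$ containing a trivalent graph $\Sigma$. We call the vertices of $\Sigma$ *nodes*, and we count its circle components among its $q$ edges. The edge $e$ has label $m_e\ge2$ and meridian $\mu_e$.

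Let $M$ be the compact exterior of $\Sigma$, and put $\Pi=\pi_1M$. Then
$$\pi_1\mathcal O=\Pi/\langle\!\langle\mu_e^{m_e}\rangle\!\rangle .$$
The boundary $\partial M$ consists of a pair of pants for each node, together with a union $P$ of annuli and tori, one for each edge.

A ball in $Q$ is *trivial* if it meets $\Sigma$ in the empty set, in an unknotted arc, or in the cone on three boundary points. Smallness gives the following property.

**(S)** *A closed connected orientable surface in $Q$ transverse to $\Sigma$ either bounds a trivial ball or has a compressing disc meeting $\Sigma$ at most once.*

In particular, a sphere meeting $\Sigma$ in at most three points bounds a trivial ball.

### 2.2 Reduction to a hyperbolic exterior

**Proposition 2.1.** *Either $\mathcal O$ is geometric, or $M-P$ has a complete hyperbolic metric of finite volume with totally geodesic, possibly empty, boundary.*

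*Proof.* By (S), $M$ is irreducible, no meridian bounds a disc, and every annulus with meridional boundary is boundary parallel.

Suppose that $M$ is Seifert fibred. If some meridian is a fibre, then all vertical annuli with both ends on that torus are boundary parallel. So $M$ is a solid torus or $T^2\times I$, and we can choose another fibration. We may therefore assume that no meridian is a fibre. The fibration then extends over $\mathcal O$, and an irreducible Seifert orbifold is geometric [Sc, BMP].

Suppose that $M$ is not Seifert fibred. Then $P$ is incompressible. An incompressible torus $T\subset M$ compresses along a once-punctured disc to the boundary of a trivial ball. The ball cannot contain $T$, so $T$ is parallel into $P$.

An essential annulus between tori of $P$ would make $M$ Seifert fibred. An annulus from an annulus of $P$ to a torus of $P$ would give a twice-punctured sphere separating a circle of $\Sigma$ from a node, contradicting (S).

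So $(M,P)$ is an atoroidal pared manifold. By Thurston's hyperbolization theorem [Ka], it has a geometrically finite hyperbolic structure with parabolic locus $P$. Thrice-punctured spheres are rigid, so the convex core is the required metric unless it is 2-dimensional. In that case $M$ is the product of a pair of pants and an interval. Then $\mathcal O$ is the suspension of a spherical turnover, or is discal, or is a turnover times an interval. These are geometric. ∎

From now on we assume the second alternative. In particular, the fundamental group of one pair of pants is not conjugate in $\Pi$ into that of another. We write $DM$ for the double of $M$ along the pants, with $DM=M$ if there are no nodes. Its interior is hyperbolic of finite volume.

### 2.3 Trees and traces

**Lemma 2.2.** *If $\Pi$ acts without inversions on a simplicial tree and every meridian fixes a vertex, then $\Pi$ fixes a vertex.*

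*Proof.* If $a$, $b$ and $ab$ are elliptic, they have a common fixed vertex [Se, I.6.5]. So each pants group is elliptic.

Triangulate $Q$ with $\Sigma$ as a full subcomplex, and complete the universal cover of $Q-\Sigma$ to a branched cover of $Q$. All simplex stabilizers are elliptic, so there is an equivariant PL map from this cover to the tree. The preimage of one generic point in each edge, chosen equivariantly, descends to a two-sided surface $F\subset Q$ transverse to $\Sigma$. It has this property:

$(*)$ for each component $R$ of $Q-F$, the image of $\pi_1(R-\Sigma)$ in $\Pi$ is elliptic.

Compressing $F$ along a disc that meets $\Sigma$ at most once preserves $(*)$. Indeed, one region is cut, and another gains a 2-handle or a collar of an annulus. By (S), after finitely many compressions each component $F_i$ bounds a trivial ball $B_i$.

The map $\pi_1(F_i-\Sigma)\to\pi_1(B_i-\Sigma)$ is onto. If two of the balls cover $Q$, then $\Pi$ is the image of some $\pi_1(B_j-\Sigma)$, which is elliptic. Otherwise the maximal balls are disjoint, their complement carries all of $\Pi$, and $(*)$ applies. ∎

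Let $\mathcal X$ be the $SL_2(\mathbb C)$-character variety of $\Pi$. Define $\tau\colon\mathcal X\to\mathbb C^q$ by $\tau(\chi)=(\chi(\mu_e))_e$.

**Proposition 2.3.** *The map $\tau$ is proper, hence finite. Suppose that $\rho$ is an irreducible representation sending no meridian to $\pm I$. Then $\tau$ is onto, and it maps every neighbourhood of $\chi_\rho$ onto a neighbourhood of $\tau(\chi_\rho)$.*

*Proof.* If $\tau$ is not proper, some curve in $\mathcal X$ has an ideal point at which all meridian traces are finite. An ideal point gives an action on a tree with no global fixed vertex, in which the elements of finite trace are elliptic [CS, Thm. 2.2.1]. This contradicts Lemma 2.2.

The representation $\rho$ is irreducible and non-central on each boundary torus. Thurston's bound [CS, Prop. 3.2.1] therefore gives a component of $\mathcal X$ through $\chi_\rho$ of dimension at least $s-3\chi(M)$, where $s$ is the number of boundary tori. Since $\Sigma$ is trivalent, this number is $q$. A finite map from an irreducible $q$-dimensional variety to $\mathbb C^q$ is onto and open. ∎

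## 3. Cone 3-manifolds

### 3.1 Basic definitions

Our *cone manifolds* are complete, connected and oriented, have no boundary, and have constant curvature in $[-1,0]$. Their cone angles lie in $[\omega,\pi]$ for a fixed $\omega>0$. The link $\Lambda_x$ of a point $x$ is of one of three kinds:

- the unit sphere, at a smooth point;
- the suspension of a circle of length at most $\pi$, on an edge;
- the double of a spherical triangle with angles at most $\pi/2$, at a vertex.

Cone manifolds are Alexandrov spaces, so the Toponogov, Bishop–Gromov and splitting theorems apply [BBI]. A minimizing segment with a smooth endpoint has smooth interior. We write $r(x)$ for the supremum of the radii for which $B(x,r)$ is *standard*, that is, isometric to a cone over $\Lambda_x$.

**Lemma 3.1.** *An equatorial point in the link of an edge point is within $\pi/2$ of every point. The link of a vertex has diameter at most $\pi/2$, and less than $\pi/2$ if its three cone angles are less than $\pi$.*

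*Proof.* The first claim is clear. In the link of a vertex, all points are within $\pi/2$ of a given cone point, with strict inequality if the triangle is acute. Any two points subtend an angle at most $\pi/2$ at that cone point. Now apply hinge comparison. ∎

Suppose that we enlarge a standard ball about $y$ until it first fails to embed, at a point $z$. Then $z$ is *critical*: every direction at $z$ is within $\pi/2$ of a shortest segment back to $y$.

To see this, note that each such segment is the centre of an embedded open disc of radius $\pi/2$ in $\Lambda_z$, and that these discs are disjoint. If there are two segments, they are antipodal and the claim follows. If there is only one, it ends at a vertex or meets an edge orthogonally, and Lemma 3.1 applies. The same argument applies when we enlarge a collar of a totally geodesic surface.

**Lemma 3.2.** *Let $d(p,y)\ge r_0\ge4\ell$. Suppose that some geodesic of length $\ell$ from $y$ to $z$ makes an angle at most $\pi/2$ at $z$ with a minimizing segment $zp$. Then every geodesic of length $\ell$ from $y$ to $z$ makes an angle at least $\pi/2-C\ell$ at $y$ with every minimizing segment $yp$. Here $C=C(r_0)$.*

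*Proof.* The function $u=d(p,\cdot)$ satisfies $u''\le C'$ along these geodesics, in the barrier sense. Starting from $z$ gives $u(y)\le u(z)+C'\ell^2/2$. Starting from $y$ at an angle $\alpha$ to $yp$ gives $u(z)\le u(y)-\ell\cos\alpha+C'\ell^2/2$. Hence $\cos\alpha\le C'\ell$. ∎

### 3.2 Compactness

Pointed cone manifolds *converge* to $X_\infty$ if larger and larger compact pieces of $X_\infty$ embed in them, onto larger and larger neighbourhoods of the base points. The embeddings are required to respect singular sets and to be $(1+o(1))$-bilipschitz. Cone angles and holonomies then converge too.

**Proposition 3.3.** *A sequence $(X_n,x_n)$ with $\operatorname{vol}B(x_n,1)$ bounded below has a subsequence converging to a cone manifold.*

*Proof.* Let $y$ lie within a fixed distance of $x_n$. By Bishop–Gromov there are $a,r_0>0$ such that the initial directions of the minimizing segments of length $r_0$ from $y$ form a set $A\subset\Lambda_y$ of area at least $a$.

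Let $\delta(y)\in(0,\infty]$ be the distance from $y$ to the singular strata of lower dimension than its own. We claim that, for a uniform $c>0$,
$$r(y)\ge c\min(1,\delta(y)).\tag{1}$$

Suppose that $r(y)$ is small and less than $\delta(y)$. Let $z$ be a critical point at distance $r(y)$, and let $\Xi\subset\Lambda_y$ be the set of directions of the shortest segments $yz$. By Lemma 3.2, $d(\Xi,A)\ge\pi/2-\varepsilon$, where $\varepsilon=Cr(y)$.

*If $y$ is a vertex,* the points of $\Lambda_y$ at distance at least $\pi/2-\varepsilon$ from a given point have area at most $2\pi\varepsilon$, by Lemma 3.1. This contradicts the bound on the area of $A$.

*If $y$ is on an edge,* the same estimate keeps $\Xi$ a definite distance from the equator. In terms of latitudes,
$$\cos d(\xi,\zeta)\ge\sin(\operatorname{lat}\xi)\,\sin(\operatorname{lat}\zeta).$$
So if $\Xi$ met both hemispheres, $A$ would lie in a thin equatorial band. Hence one pole makes a uniformly acute angle with all of $\Xi$.

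*If $y$ is smooth,* $A$ contains three uniformly independent unit vectors. The opposite of their sum makes a uniformly acute angle with all of $\Xi$.

In the last two cases, we can move $y$ within its stratum so that all the segments $yz$ shorten at a definite rate $b$. Then $r$ decreases at least at this rate.

Suppose now that (1) fails with $c$ very small. The continuous function $y'\mapsto r(y')+\frac b2d(y,y')$ attains a minimum on the stratum of $y$, within distance $2r(y)/b$ of $y$. At the minimum point, $r$ is still small and less than $\delta$. The motion just described lowers the function further, which is a contradiction. This proves (1).

Apply (1) to vertices, then to edge points, then to smooth points. It shows that every ball of some uniform radius lies in a standard ball of bounded radius whose link has area at least $a$. These standard balls form a compact family. After passing to a subsequence, the charts they provide and their isometric transition maps converge, and they define $X_\infty$. A fine geodesic triangulation of a compact piece of $X_\infty$, adapted to the singular set, can be copied into $X_n$. This gives the embeddings. ∎

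### 3.3 Standard ends

Let $(S,g_S)$ be a turnover, that is, the double of a triangle.

If $S$ is flat, a *cusp* is a region $\{h\le c\}$ in $S\times\mathbb R$ with the metric $dh^2+e^{2h}g_S$. We also allow $S$ to be a smooth flat torus here. If $S$ is hyperbolic, a *funnel* is the region $\{h\le0\}$ for the metric $dh^2+\cosh^2\!h\,g_S$.

Turnover cusps, funnels and neighbourhoods of vertices are all doubles of regions of $\mathbb H^3$ lying between three planes.

**Lemma 3.4.** *If a hyperbolic cone manifold is compact outside finitely many cusps and funnels, its holonomy fixes no point of $\mathbb H^3\cup\partial\mathbb H^3$.*

*Proof.* This is clear if there is a funnel. Otherwise the volume is finite. A fixed point would define a bounded vector field of divergence at least 2 on the smooth part: either the gradient of a Busemann function, or $\tanh s\,\partial_s$ with $s$ the distance to the point. Its flux through thin tubes about the singular set and through deep cusp sections tends to zero. This is impossible. ∎

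## 4. Proof of the main theorem

### 4.1 Deforming cone structures

For $t\in(0,1]$, give the edge $e$ the angle $2\pi t/m_e$. Call a node *elliptic*, *parabolic* or *hyperbolic* according as the sum of its three angles is greater than, equal to or less than $2\pi$.

A *$t$-structure* is a hyperbolic cone metric on $Q$ minus the non-elliptic nodes, with singular set $\Sigma$ and these angles. We require the parabolic and hyperbolic nodes to have pairwise disjoint punctured neighbourhoods which are cusps and funnels, respectively. Put
$$J=\{t\in(0,1] : \text{a $t$-structure exists}\}.$$
If $1\in J$, then $\mathcal O$ is hyperbolic.

The set $J$ contains all small $t$. Indeed, Thurston's Dehn filling theorem [Th] gives a unique small deformation of $DM$ with the required cone angles. By uniqueness, the reflection of $DM$ persists as an isometry. We cut along its totally geodesic fixed set and attach funnels.

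The holonomy of a $t$-structure lifts to $SL_2(\mathbb C)$ [CS, Prop. 3.1.1]. The lift is irreducible by Lemma 3.4, and $\mu_e$ has trace $\pm2\cos(\pi t/m_e)$.

**Proposition 4.1 (Openness).** *If $t\in J$ and $t<1$, then $J$ contains all $t'$ slightly larger than $t$.*

*Proof.* By Proposition 2.3 there is a representation $\rho'$, close to the holonomy, in which the meridians are rotations by the angles $2\pi t'/m_e$. No node is parabolic at $t'$. So the restriction of $\rho'$ to each pants group is irreducible, and is determined up to conjugacy by its three boundary traces. It is therefore the holonomy of the standard vertex or funnel with the new angles.

Truncate each end along a doubled geodesic triangle with vertices on its three singular edges, removing each funnel entirely. Triangulate the compact remainder geodesically, with $\Sigma$ as a subcomplex. Perturb the developed vertices $\rho'$-equivariantly, keeping singular vertices on the axes of their meridians. The perturbed simplices form a cone manifold with the new angles.

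At each end, the three perturbed axes are the edges of a region between three planes. Glue back the double of the part of this region that lies beyond the perturbed triangle. The result is a $t'$-structure. ∎

### 4.2 A manifold cover

**Proposition 4.2.** *There are an irreducible compact orientable manifold $N$ and a finite group $G$ with $\mathcal O=N/G$.*

*Proof.* Since $J\neq\emptyset$, the map $\tau$ is onto. Choose a representation in which every $\mu_e$ has trace $2\cos(\pi/m_e)$. It induces a homomorphism $\pi_1\mathcal O\to PSL_2(\mathbb C)$ under which $\mu_e$ has order exactly $m_e$.

Every element of a local group is conjugate to a power of a meridian, so this homomorphism is injective on local groups. By Selberg's lemma its image has a torsion-free normal subgroup of finite index. The corresponding cover $N$ is a manifold. By the equivariant sphere theorem, finite regular covers of irreducible manifolds, and finite regular manifold covers of irreducible orbifolds, are irreducible [MSY], [BMP, Ch. 3]. ∎

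### 4.3 Degenerating sequences

Let $t_\infty=\sup J$. If $t_\infty\in J$, then $t_\infty=1$ by openness, and we are done. So assume that $t_\infty\notin J$, and take $t_n$-structures $X_n$ with $t_n$ strictly increasing to $t_\infty$.

We pass to subsequences freely. Thus no node is parabolic in $X_n$, and the type of each node does not depend on $n$. A node which is elliptic in $X_n$ is also elliptic at $t_\infty$. By Proposition 2.3:

$$\textit{the characters of the holonomies }\rho_n\textit{ of }X_n\textit{ are bounded.}\tag{2}$$

For a funnel of $X_n$, let $h$ be the signed distance from its boundary, negative inside the funnel. Let $w>0$ be maximal such that $\{h<w\}$ is isometric to the corresponding part of the model. It is finite because $M$ is not a product. Let $d$ be the diameter of the level $\{h=w\}$ in the model.

**Lemma 4.3 (Collars).** *Either $\mathcal O$ is geometric, or $w$ and $d$ are bounded below for all funnels of all $X_n$.*

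*Proof.* The function $f=\sinh h$ satisfies $f''\le f$ along geodesics (compare [AB]). Indeed, near a smooth point, $h$ is bounded above by the distance to the plane obtained by developing along a shortest segment. For that distance equality holds.

Let $z$ be a critical point at level $w$, and let $p$ be any point at level $w+s$ with $s\ge0$. Then $d(z,p)\le s+d$, so $\sinh(w+s)\le\sinh w\,\cosh(s+d)$. This can be rewritten as
$$\tanh s\,(\coth w-\sinh d)\le\cosh d-1.\tag{3}$$

Suppose that $\min(w,d)\to0$ for the funnel at a node $v$. Then $d$ is bounded, because the cone angles are bounded below. So (3) gives $s=o(d)$, uniformly in $p$. In particular $v$ is the only non-elliptic node.

Rescale by $1/\min(1,d)$ and take base points at level $w$. The region $\{h<w\}$ gives a lower volume bound, so Proposition 3.3 provides a limit $E$. The regions $\{h\ge w-d\}$ have bounded diameter. Hence $E$ is a complete cone metric on $Q-\{v\}$, of constant curvature at most 0, with the angles of parameter $t_\infty$. The limit of $\{h<w\}$ is an open funnel or a flat half-cylinder, and it is dense in $E$.

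If $t_\infty=1$, then $E$ is a complete hyperbolic or Euclidean structure on the interior of $\mathcal O$.

Suppose that $t_\infty<1$. A trivalent graph has an even number of nodes, so $E$ has a vertex. This vertex lies on the frontier of the dense region. Its link therefore contains an embedded open disc of radius $\pi/2$, which contradicts Lemma 3.1. ∎

If $X_n$ has no funnel, then $X_n$ and $\mathcal O$ are closed. In this case let $\bar X_n$ be $X_n$ rescaled by $1/\min(1,\operatorname{diam}X_n)$, so that its diameter is at least 1. We say that $\bar X_n$ *collapses* if $\sup_x\operatorname{vol}B(x,1)\to0$.

The following four statements are proved in Sections 5–7.

**Theorem 4.4 (Stability).** *Suppose that the $X_n$ have funnels and that all $w$ and $d$ are bounded below, or that the $X_n$ are closed and contain unit balls of volume bounded below. Then $t_\infty\in J$.*

**Theorem 4.5 (Euclidean structures).** *If $\mathcal O$ is closed and has a Euclidean cone metric with angles $2\pi t/m_e$ for some $t\le1$, then $\mathcal O$ is geometric.*

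**Theorem 4.6 (No early collapse).** *If $\bar X_n$ collapses, then $t_\infty=1$.*

**Theorem 4.7 (Collapse).** *If $\bar X_n$ collapses and $t_\infty=1$, then $\mathcal O$ is geometric.*

*Proof of the main theorem.* If $X_n$ has a funnel, then Lemma 4.3 and Theorem 4.4 show that $\mathcal O$ is geometric, since $t_\infty\notin J$.

Suppose that $X_n$ is closed. If $\bar X_n$ collapses, apply Theorems 4.6 and 4.7. If it does not, Theorem 4.4 forces $\operatorname{diam}X_n\to0$. By Proposition 3.3, $\bar X_n$ then converges to a Euclidean cone metric on $(Q,\Sigma)$ with parameter $t_\infty$, and Theorem 4.5 applies. ∎

## 5. Stability of limits

This section proves Theorem 4.4.

### 5.1 Bounds on volume and length

We first choose a neighbourhood $E_v$ of each hyperbolic node $v$ of $X_n$. If $v$ is still hyperbolic at $t_\infty$, let $E_v$ be its funnel. If $v$ becomes parabolic, the diameter of the geodesic turnover tends to zero. We then let $E_v=\{h\le c\}$, where the level $c>0$ has a fixed small diameter $\delta$.

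By hypothesis we can choose $\delta$ so that the standard region $\{h<w\}$ always extends more than $\delta$ beyond $E_v$. The turnover $\partial E_v$ cannot lie in the standard region of another node, because distinct pants groups are not conjugate into each other. It follows that the $E_v$ are pairwise disjoint.

**Lemma 5.1.** *The volume of $X_n-\bigcup E_v$ and the length of its singular set are bounded.*

*Proof.* Remove the funnels and, if there were any, double. This gives a closed cone manifold of fixed topological type. Fix a triangulation containing the singular set, and straighten the simplices in $\mathbb H^3$ under the developing map. The straightening homotopy is equivariant and keeps singular edges in their axes. So it preserves the total signed volume. Hyperbolic tetrahedra have bounded volume, which proves the first claim.

The length of a singular circle is the translation length of the holonomy of a longitude. It is bounded by (2).

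Consider an edge between nodes, and let $L$ be its length outside $\bigcup E_v$. Develop it into a line in $\mathbb H^3$. Let $a$ and $a'$ be meridians of adjacent edges, one at each end. The geometry near the vertices and near $\partial E_v$ is uniformly controlled. So the orthogonal projections of the axes of $\rho_n(a)$ and $\rho_n(a')$ to the line reach at most a bounded distance $C$ into the segment of length $L$.

The two axes are therefore at distance at least $L-2C$. The rotation angles lie in $[\omega,\pi]$, so
$$|\operatorname{tr}\rho_n(aa')|\ge c\sinh(L-2C)-2.$$
By (2), $L$ is bounded. ∎

### 5.2 The ends of the limit

Choose base points on some $\partial E_v$, or at the centres of the given balls if $X_n$ is closed. Let $X_\infty$ be a limit given by Proposition 3.3.

Each $E_v$ either recedes to infinity, or converges to a funnel or turnover cusp of $X_\infty$. Two limiting funnels cannot touch. Otherwise their totally geodesic boundaries would coincide, and one $\partial E_v$ would lie in the standard region of the other node. By Lemma 5.1, the rest of $X_\infty$ has finite volume and compact singular set.

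**Lemma 5.2.** *Outside a compact set, the rest of $X_\infty$ consists of finitely many smooth torus cusps.*

*Proof.* Remove a large compact submanifold, and let $W$ be one of the finitely many unbounded components that remain. It is far from the singular set and has compact frontier. Since the volume is finite, the injectivity radius is very small on $W$.

We use the local Margulis lemma [BK]. At a point of a hyperbolic 3-manifold whose closed unit ball is compact, the holonomies of all sufficiently short geodesic loops have the same fixed points at infinity. So at each point of $W$ the short loops determine an axis or a parabolic point, and the type is the same throughout $W$.

Flow at unit speed directly away from this axis or point. The short loops grow without bound, so each flow line leaves $W$.

In the axial case, the distance to the axis is a continuous function on $\overline W$. It increases at unit rate along the flow and is bounded on $\partial W$. So every flow line leaves in bounded time, and $W$ is bounded. This is a contradiction.

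In the parabolic case, the injectivity radius is constant on horospherical leaves. For $\eta>0$, the points where it is at least $\eta$ flow out in bounded time, so they form a compact subset of $\overline W$. For small $\eta$, the level set $\eta$ is therefore a finite union of flat tori. The reverse flow from these tori sweeps out the remainder of $W$ as cusps. ∎

Suppose that there is no torus cusp. Then $X_n$ is the union of the image of a compact core of $X_\infty$ and the ends $E_v$. So $X_\infty$ is a $t_\infty$-structure, as required. It remains to exclude torus cusps.

### 5.3 There are no torus cusps

Let $Y$ be the compact manifold obtained from $X_\infty$ by truncating all ends and removing a regular neighbourhood of the singular set. Let $T_1,\dots,T_k$ be the cusp tori, and suppose that $k\ge1$. Convergence gives embeddings $f_n\colon Y\to M$.

*Step 1: $M$ is a Dehn filling of $Y$.* For large $n$ the torus $f_n(T_i)$ has non-trivial holonomy, so it does not lie in a ball. Since $M$ is hyperbolic, this torus bounds a solid torus or is parallel to a torus of $P$. The solid torus or product does not contain $f_n(Y)$, whose holonomy is non-abelian by Lemma 3.4.

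Let $s_{i,n}$ be the slope on $T_i$ that bounds a disc in the solid torus or, in the second case, corresponds to $\mu_e$. Its holonomy in $X_n$ is trivial or a rotation by an angle in $[\omega,\pi]$. Every slope on $T_i$ has non-trivial parabolic holonomy in $X_\infty$. So no slope occurs for infinitely many $n$. We may assume that the same case occurs for all $n$.

The manifold $Y$ is irreducible, since a ball in $M$ contains no $f_n(T_i)$. Its pants and meridians inject on fundamental groups, because they do so in $M$. Let $DY$ be its double along the pants, with $DY=Y$ if there are none. Then $DM$ arises from $DY$ by filling some of the cusp tori, along slopes that tend to infinity.

*Step 2: no cusp torus lies in a Seifert piece of the JSJ decomposition of $DY$.* Let $Z$ be the metric completion of the universal cover of the smooth part of $X_\infty$.

The link of a singular point of $Z$ is built from spherical lunes or triangles, glued in a tree-like pattern along convex sides. It is CAT(1) by Reshetnyak's gluing theorem. The space $Z$ is complete and simply connected, so it is CAT($-1$) [BH, II.3–II.4]. The lifts of the cusps and funnels are convex in $Z$.

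Let $\gamma\ne1$ lie in $\pi_1T_i$, and let $H\subset Z$ be the horoball stabilized by $\pi_1T_i$. The displacement of $\gamma$ is a positive constant on $\partial H$. For small $\eta>0$, the set
$$D=\{z: d(z,\gamma z)<\eta\}$$
is convex, meets $H$ and misses $\partial H$. So $D\subset H$.

The normalizer of $\langle\gamma\rangle$ in $\pi_1Y$ preserves $D$, and hence equals $\pi_1T_i$.

Moreover, $\gamma$ is not conjugate into a pants group. Such a group preserves a closed convex set disjoint from $H$, namely a vertex or a lift of an end. Projection to that set does not increase displacement, so the set would meet $D$.

Consequently $\gamma$ fixes a single vertex in the Bass–Serre tree of the doubling. Its normalizer in $\pi_1DY$ is therefore also $\pi_1T_i$. Taking $\gamma$ to be a fibre, we see that a Seifert piece containing $T_i$ would be $T^2\times I$. It would then be all of $DY$, which is absurd.

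*Step 3: contradiction.* By Step 2 and the hyperbolization theorem, the pieces containing cusp tori are hyperbolic. By the Dehn filling theorem, they remain hyperbolic after filling for large $n$. So any JSJ torus of $DY$ would be essential in $DM$. Hence there is none, and $DY$ is hyperbolic.

If some $T_i$ is filled, the cores of the filling solid tori are arbitrarily short closed geodesics in the fixed hyperbolic manifold $DM$. This is impossible.

If none is filled, we have homeomorphisms $DY\to DM$ which take infinitely many different slopes $s_{1,n}$ to meridians. But $\operatorname{Out}(\pi_1DM)$ is finite by Mostow–Prasad rigidity, so this too is impossible. This proves Theorem 4.4. ∎

## 6. Cone angles below the orbifold angles

### 6.1 Proof of Theorem 4.6

Suppose that $\bar X_n$ collapses and $t_\infty<1$. The cone angles are then bounded away from $\pi$.

*Case 1: there is a vertex $v$.* Its links converge to a spherical turnover of diameter less than $\pi/2$. Apply Lemma 3.2 to a critical point at distance $r(v)$ and a point at distance at least $1/2$ from $v$. It shows that $r(v)$ is bounded below, which contradicts collapse.

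So $\Sigma$ is a link. Let $R$ be the largest radius of an embedded open tube about $\Sigma$. Two sheets of its boundary touch at a point $z$. This point is the midpoint of a geodesic $\sigma$ of length $2R$, orthogonal to $\Sigma$ at both ends.

*Case 2: $R$ is bounded below.* We use a packing argument in the spirit of [HK]. Lift $z$ to a point $\tilde z$ in the universal cover of the smooth part. The ball of radius $c=\min(R,1)$ about $\tilde z$ is standard. The preimage of the tube meets it in disjoint strictly convex sheets, two of which touch at $\tilde z$.

Suppose that a deck transformation $g$ moves $\tilde z$ very little. Two sheets also touch at $g\tilde z$. Each of these sheets contains a round ball of radius $c/4$ whose boundary passes through the point of contact. Three disjoint balls of this radius cannot all come very close to one point. So the two pairs of sheets coincide.

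Strict convexity gives $g\tilde z=\tilde z$, and so $g=1$. Hence the injectivity radius at $z$ is bounded below, which contradicts collapse.

*Case 3: $R\to0$.* Let $x$ be an endpoint of $\sigma$, and choose $p$ with $d(x,p)\ge1/2$. By Lemmas 3.1 and 3.2, a minimizing segment $xp$ makes an angle at least $\pi/2-O(R)$ with $\sigma$. The cone angle at $x$ is bounded away from $\pi$, so the direction of $xp$ is within $O(R)$ of a pole of $\Lambda_x$.

Follow $\Sigma$ in the direction of that pole for a length $1/4$, to a point $x'$. By hinge comparison, $x'$ is within $O(R)$ of the point of $xp$ at distance $1/4$ from $x$. In particular this circle of $\Sigma$ is not short, and so $r(x')\ge R$. Collapse gives $r(x')\to0$.

Rescale by $1/r(x')$ and pass to a Euclidean limit based at $x'$. The limit contains a line, coming from $xp$. So it splits as $\mathbb R\times S$, where $S$ is a flat cone surface with at least one cone point and all angles less than $\pi$.

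The critical point at distance $r(x')$ persists in the limit, so $S$ is not a cone. Each cone point carries curvature in $(\pi,2\pi)$. By the Cohn-Vossen inequality, a noncompact $S$ would be a plane with one cone point, and hence a cone. So $S$ is compact, and by Gauss–Bonnet it is a turnover.

Thus $Q$ contains a sphere meeting $\Sigma$ three times. By (S) there is a node, a contradiction. ∎

### 6.2 Proof of Theorem 4.5

If $t=1$, then $\mathcal O$ is Euclidean. So let $t<1$. The metric lifts to a $G$-invariant flat polyhedral metric on $N$ with all cone angles equal to $2\pi t<2\pi$.

Write $\nu$ for the least eigenvalue of the curvature operator, normalized so that its trace is the scalar curvature $\mathrm{sc}$.

**Lemma 6.1.** *For small $\varepsilon$ there are smooth $G$-invariant metrics on $N$, with diameter bounded above and volume bounded below, such that at each point*
$$\nu\ge-\varepsilon\qquad\text{or}\qquad -C\le\nu<0\ \text{ and }\ \mathrm{sc}\ge|\nu|/(C\varepsilon^2).$$
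*Here $C$ does not depend on $\varepsilon$.*

*Proof.* *Edges.* Near an edge, the metric is that of the graph $z=\kappa\varrho$ in $\mathbb R^4$. Here $(\varrho,\theta,s)$ are cylindrical coordinates on $\mathbb R^3$, and $t=(1+\kappa^2)^{-1/2}$.

Fix a smooth even convex function $\phi$ with $\phi(y)=|y|$ for $|y|\ge1$ and with $\phi''$ non-increasing on $[0,\infty)$. On a closed edge put $b=\varepsilon$. On an arc put $b=\varepsilon b_0(s)$, where $b_0$ is concave, symmetric, and equal to the distance to the endpoint near each end. Make the same choice along each $G$-orbit of edges.

Replace $\varrho$ by $b\,\phi(y)$, where $y=\varrho/b$. The Hessian of this function is
$$\frac{\phi'}{\varrho}(\varrho\,d\theta)^2+\frac{\phi''}{b}(d\varrho-yb'\,ds)^2+b''(\phi-y\phi')\,ds^2 .$$
Where $b''=0$ the graph is convex. Elsewhere $b$ is comparable to $\varepsilon$. For $y\le1$ we have $1\le\phi'/y\le\phi''(0)$, and
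$$0\le\phi-y\phi'=\int_y^1x\phi''(x)\,dx\le\phi''(y).$$
So two principal curvatures are comparable to $1/\varepsilon$ and $\phi''/\varepsilon$, and the third lies in $[-C\varepsilon\phi'',0]$. Thus $\nu\ge-C\phi''$ and $\mathrm{sc}\ge\phi''/(C\varepsilon^2)$, as required.

*Vertices.* Near a vertex the new metric is a cone $dr^2+r^2g_0$, where $g_0$ is smooth and has curvature at least 1. Replace $r^2$ by $\psi(r)^2$, where $\psi$ is convex, equals $r$ outside a small ball, and has constant slope slightly less than 1 further in. If that slope is close enough to 1, then $\nu\ge-\varepsilon$ there. The new tip is a cone over a sphere of curvature greater than 1.

By Pogorelov's theorem [Po], such a sphere embeds in $S^3$ as a smooth convex surface, uniquely up to isometry. So the tip is the boundary of a convex cone in $\mathbb R^4$, on which the stabilizer of the vertex acts orthogonally. Using an invariant axis, write this boundary as the graph of an invariant convex function $F$ which is positive away from the origin. Compose $F$ with a smooth convex non-decreasing function which is constant near 0 and is the identity beyond a small value. This rounds off the tip invariantly, with non-negative curvature. ∎

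We use two facts about the Ricci flow on closed 3-manifolds.

- *Simon's theorem* ([Si, Thm. 1.9]; see also [LMPS]). Assume a lower curvature bound, an upper diameter bound and a lower volume bound. Then the flow exists up to a uniform time $T$. At time $T$ it has uniform bounds on diameter, on curvature and its derivatives, and on volume from below.
- *Hamilton–Ivey pinching* [H3, Thm. 24.4]. For each $K>0$, the flow preserves the condition that $\mathrm{sc}\ge-K$ and that $\mathrm{sc}\ge|\nu|(\log(|\nu|/K)-1)$ wherever $\nu<-K$.

For small $\varepsilon$, the metrics of Lemma 6.1 satisfy the pinching condition with $K=3\varepsilon$. At time $T$ the scalar curvature is uniformly bounded, so the negative part of $\nu$ tends to zero with $\varepsilon$.

A subsequence of the metrics at time $T$ therefore converges smoothly, together with the isometric $G$-actions, to a metric of non-negative curvature. Since $C^1$-close actions are conjugate [GK], the limit is an invariant metric for the original action.

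By Hamilton's theorems [H1, H2], such a metric is flat, or is locally a product $S^2\times\mathbb R$, or flows after normalization to a round metric. The second case is excluded because $N$ is irreducible. The flow preserves $G$-invariance, so $\mathcal O$ is Euclidean or spherical. ∎

## 7. Collapse at the orbifold angles

This section proves Theorem 4.7. We assume that $t_\infty=1$ and that $\bar X_n$ collapses.

### 7.1 The fundamental group is infinite

**Lemma 7.1.** *The manifold $N$ is aspherical.*

*Proof.* Since $N$ is closed and irreducible, it suffices to show that $\pi_1\mathcal O$ is infinite. Fix generators $\gamma_j$ of $\Pi$, and put
$$\lambda_n=\min_{x\in\mathbb H^3}\max_j d(x,\rho_n(\gamma_j)x).$$
By Lemma 3.4 the minimum exists and is positive. If $\lambda_n\to\infty$, the characters are unbounded [Be]. So $\lambda_n$ is bounded, by (2).

Rescale $\mathbb H^3$ by $1/\lambda_n$ about a minimum point, and pass to a limit. We obtain an isometric action of $\Pi$ on a hyperbolic or Euclidean 3-space. Every point is moved at least 1 by some generator.

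Each $\mu_e$ acts in the limit as a rotation by $2\pi/m_e$. So the action factors through $\pi_1\mathcal O$. A finite group would have a fixed point. ∎

### 7.2 A covering by virtually abelian sets

Call a connected open subset of $\mathcal O$ or of $N$ *virtually abelian* if its fundamental group has virtually abelian image in $\pi_1\mathcal O$.

**Lemma 7.2.** *The manifold $N$ has a finite covering by connected virtually abelian open sets in which each point lies in at most three sets.*

*Proof.* For $x\in\bar X_n$, let $a(x)$ be the supremum of the radii $r\le1$ for which $B(x,r)$ is virtually abelian. The function $a$ is positive and 1-Lipschitz. We claim that
$$\sup_x\ \operatorname{vol}B(x,a(x))/a(x)^3\to0.\tag{4}$$

Suppose that the ratio is bounded below at points $x_n$. Collapse forces $a(x_n)\to0$. Rescaling by $1/a(x_n)$ gives a limit $E$ which is flat, with cone angles $2\pi/m_e$. So $E$ is a complete Euclidean orbifold, and $\pi_1E$ is virtually abelian by Bieberbach's theorem.

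Take a compact suborbifold of $E$ containing the ball of radius 3 about the base point. The image of its fundamental group in $\pi_1E$ is finitely presented. So the image is already virtually abelian in some larger compact suborbifold, and that suborbifold embeds in $\mathcal O$ for large $n$. Hence $B(x_n,2a(x_n))$ is virtually abelian. This contradicts the definition of $a$, and proves (4).

Lift the metric to $N$ and divide its length element by $a$. A ball of radius $1/10$ about $x$ for the new metric lies in the old ball $B(x,a(x)/5)$. So it is virtually abelian, and by (4) its new volume tends to zero uniformly.

We now use the width theorem of Guth and Liokumovich–Lishak–Nabutovsky–Rotman, in the form proved in [Pa]. There is $\epsilon_3>0$ with the following property. If all $R$-balls in a compact metric space have 3-dimensional Hausdorff content at most $\epsilon_3R^3$, then the space maps to a 2-complex with fibres of diameter at most $R$.

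Apply this with $R=1/20$, and pull back the open stars of a fine subdivision of the complex. Finitely many components of these sets form the required covering. ∎

### 7.3 Finding a rank two abelian subgroup

We recall the Seifert fibre space theorem [CJ, Ga]. A closed orientable irreducible 3-manifold whose fundamental group has an infinite cyclic normal subgroup is Seifert fibred.

**Lemma 7.3.** *The group $\Gamma=\pi_1N$ contains $\mathbb Z^2$.*

*Proof.* Suppose not. Since $\Gamma$ is torsion-free, the sets in Lemma 7.2 have trivial or infinite cyclic image in $\Gamma$. Let $\mathcal C$ be the set of commensurability classes of infinite cyclic subgroups of $\Gamma$. Let $A_c$ be the stabilizer of the class $c$ under conjugation.

*Each $A_c$ has infinite index.* Otherwise $A_c$ is the group of a finite cover $N'$, which is irreducible. Let $\gamma$ represent $c$. Each $g\in A_c$ satisfies a relation $g\gamma^ig^{-1}=\gamma^j$, and $g\mapsto|j/i|$ is a homomorphism to $\mathbb Q_{>0}$.

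If this homomorphism is non-trivial, then $b_1(N')>0$. So $N'$ is Haken and atoroidal, and hence hyperbolic. But a lattice commensurates no infinite cyclic subgroup.

If it is trivial, then some power of $\gamma$ generates a normal subgroup, because $A_c$ is finitely generated. So $N'$ is an aspherical Seifert manifold, and its group contains $\mathbb Z^2$. Both cases are impossible.

Now let $\tilde N$ be the universal cover. Form the join $E=\tilde N*\mathcal C$, with $\mathcal C$ discrete. It is contractible. The quotient $E/\Gamma$ is obtained from $N$ by coning off the covers $\tilde N/A_c$, one for each orbit. These covers are noncompact, so their third homology vanishes. Hence
$$H_3(N)\to H_3(E/\Gamma)\ \text{ is injective.}\tag{5}$$

Let $K$ be the nerve of the covering of $\tilde N$ by the components of the preimages of the sets in Lemma 7.2. It is a 2-complex, and a partition of unity gives an equivariant map $\tilde N\to K$. The stabilizer of a simplex of $K$ is the intersection of the cyclic stabilizers of its vertices.

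If this intersection is non-trivial, the vertex stabilizers lie in a single class $c$, and we send the whole simplex to $c\in E$. The other simplices are permuted freely. Since $E$ is contractible, we can extend to an equivariant map $K\to E$.

The composition $\tilde N\to K\to E$ is equivariantly homotopic to the inclusion, because $\Gamma$ acts freely on $\tilde N$. So $N\to E/\Gamma$ factors up to homotopy through the 2-complex $K/\Gamma$. This contradicts (5). ∎

### 7.4 Conclusion

By Lemma 7.3, the torus theorem [Ja] and the Seifert fibre space theorem, $N$ is Seifert fibred or contains an incompressible torus. So $N$ is Seifert fibred, or is a $Sol$ manifold, or has a non-empty JSJ family of tori.

Suppose that $N$ is neither Seifert fibred nor a $Sol$ manifold. Then the JSJ family can be chosen $G$-invariant [MS, Thm. 8.6]. The boundary of an invariant regular neighbourhood of it descends to an incompressible orientable 2-suborbifold of the closed orbifold $\mathcal O$. This contradicts smallness.

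So the aspherical manifold $N$ is modelled on $\mathbb E^3$, $Nil$, $Sol$, $\mathbb H^2\times\mathbb R$ or $\widetilde{SL_2(\mathbb R)}$. Every smooth finite group action on such a closed manifold preserves a geometric structure [MS, Thm. 2.1]. Hence $\mathcal O=N/G$ is geometric. This proves Theorem 4.7 and completes the proof of the main theorem. ∎
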